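\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\vp}{\varpi}
\newcommand{\ka}{\kappa}
\newcommand{\calo}{\mathcal O}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calk}{\mathcal K}
\newcommand{\calr}{\mathcal R}
\newcommand{\calm}{\mathcal M}
\newcommand{\call}{\mathcal L}
\newcommand{\calv}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bfun}{\mathbf 1}
\newcommand{\Nl}{N^{\mathrm{lin}}}
\newcommand{\Nu}{N^{\mathrm{un}}}
\DeclareMathOperator{\U}{U}
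\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orb}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Graded lattices and the fundamental lemma]{Graded lattices and the endoscopic fundamental lemma for unitary Friedberg--Jacquet periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie's endoscopic fundamental lemma for the symmetric space $\U(2n)/\U(n)\times\U(n)$ is a local input to the stabilization of the relative trace formula for unitary Friedberg--Jacquet periods. We give a short and purely local proof, valid in every odd residue characteristic.

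The main step is a $\zz/2\zz$-graded form of the Jacquet--Rallis fundamental lemma, which we prove with the Euclidean algorithm and a Gauss sum. No other fundamental lemma, transfer theorem or global argument is used. In particular, the Lie algebra case is not assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Comparisons of relative trace formulae rest on identities between local orbital integrals. When generic stabilizers are non-trivial, a stable orbit may contain several rational orbits, and the required identities are endoscopic: a signed sum of orbital integrals on one space equals a stable orbital integral on a smaller one. Leslie \cite{Les20} proved such a fundamental lemma for the symmetric space $\U(2n)/\U(n)\times\U(n)$. The goal of this paper is to prove his theorem directly, by counting lattices.

\subsection{Unitary Friedberg--Jacquet periods}
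These are the integrals of automorphic forms on $\U(2n)$ over the subgroup $\U(n)\times\U(n)$. Their relation to central $L$-values is studied in \cite{LXZ}. After a first computation by Pol\'ak \cite{Pol}, the relevant theory of endoscopy was formulated in \cite{Les19,Les20}.

The existing proof of the fundamental lemma has two parts. In \cite{Les20}, a topological Jordan decomposition for symmetric spaces, a relative form of Kazhdan's lemma and the Cayley transform reduce it to the Lie algebra. The Lie algebra case is the main theorem of \cite{Les25}. There it is reduced, through Hironaka's spherical functions and Jacquet--Rallis transfer, to a fundamental lemma for a full Hecke algebra, which is proved by a global comparison of trace formulae. Hameister and Leslie \cite{HL} have recently noted that their methods, based on Hitchin fibrations and the support theorem, also apply to this Lie algebra in positive characteristic. The argument below replaces both parts.

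\subsection{Main result}
Let $E/F$ be an unramified quadratic extension of $p$-adic fields, and let $\calo$ be the ring of integers of $F$. For a Hermitian form $\al$ on $E^n$, write $V_\al=(E^n,\al)$, and put $V_n=V_{I_n}$. Set
\[
\calq_{n,\al}=\U(V_n\oplus V_\al)/\U(V_n)\times\U(V_\al),\qquad \calq_n=\calq_{n,I_n}.
\]
Forms are taken from a set of representatives of the two isometry classes, the split class being represented by the identity matrix. An elliptic relative endoscopic datum for $\calq_n$ is given by a decomposition $n=a+b$ and forms $\al$ on $E^a$ and $\be$ on $E^b$. It determines a matching of regular semi-simple elements, a character $\ka$ and a transfer factor $\De_{rel}$. All of these are recalled in Section \ref{Section: symmetric}.

\begin{Thm}\label{Thm: main}
Assume that $p$ is odd. If $x\in\calq_n^{rss}(F)$ matches $(x_a,x_b)\in\calq_{a,\al}(F)\times\calq_{b,\be}(F)$, then
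\[
\De_{rel}((x_a,x_b),x)\Orb^\ka(x,\bfun_{\calq_n(\calo)})=
\begin{cases}
\SO((x_a,x_b),\bfun_{\calq_a(\calo)}\otimes\bfun_{\calq_b(\calo)})&\text{if }(\al,\be)=(I_a,I_b),\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\bfun_{\calq_n(\calo)}$ matches $\bfun_{\calq_a(\calo)}\otimes\bfun_{\calq_b(\calo)}$ in the first case, and matches $0$ in the second.
\end{Thm}

This is \cite[Theorem 1.1]{Les20}, without the additional hypothesis $p>e(F/\qq_p)+1$ made there.

\subsection{A graded Jacquet--Rallis fundamental lemma}
Grade $\calo[t]$ by $\zz/2\zz$, with $t$ odd. We derive Theorem \ref{Thm: main} from the following statement about finite rings.

\begin{Thm}\label{Thm: graded}
Let $P,S\in\calo[t]$ be coprime in $F[t]$, one of them even and the other odd, with $P$ monic. Put $Q=\calo[t]/(P,S)$ and $Q_E=Q\otimes_\calo\calo_E$. Then
\[
\sum_{I=I_0\oplus I_1}(-1)^{\mathrm{length}_\calo(I_0)}=\#\{J:\ J=\Ann(\overline J)\},
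\]
where $I$ runs over the graded ideals of $Q$ and $J$ over the graded ideals of $Q_E$.
\end{Thm}

Without the grading, this is the Jacquet--Rallis fundamental lemma in the lattice form used by Yun \cite{Yun}. Our proof follows the strategy of Beuzart-Plessis \cite{BP}. An induction on $\deg P$ handles the case where the top coefficient of $S$ is a unit, and a relation in $\SL_2(F)$ gives the remaining cases. Two points appear to be new.

The first is that the induction survives the grading, provided that $P$ is allowed to have either parity. In terms of groups, one passes alternately through $\U(n)\times\U(n)$ and $\U(n)\times\U(n-1)$. This is what removes the need for a Hecke algebra, and with it the global argument of \cite{Les25}.

The second concerns Zhang's theorem \cite{Zha} that transfer commutes with Fourier transforms, which is the main input of \cite{BP}. We replace it by a functional equation that can be checked one lattice at a time (Lemma \ref{Lem: functional}).

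\subsection{The proof of Theorem \ref{Thm: main}}
For fixed $P$, both sides of Theorem \ref{Thm: graded} are functions of $S$, and we compare the leading poles of their Mellin transforms. The right side gives a $\ka$-orbital integral. The left side gives a sum over lattices that factors by parabolic descent. This way of extracting endoscopy from a Jacquet--Rallis identity is due to Xiao \cite{Xiao}, and it is also used in \cite{Les25}. The normalized Tate integrals that arise are versions of the mirabolic orbital integrals of \cite{LXZ}, and graded self-dual lattices appear in \cite{HL} as points of relative affine Springer fibers.

At this stage we have the lattice form of the Lie algebra statement. On the symmetric space, the only change is that a polynomial $T$ is replaced by $1-T^2$, and Hensel's lemma takes care of this.

\subsection{Outline}
Section \ref{Section: prelim} fixes notation. Theorem \ref{Thm: graded} is proved in Section \ref{Section: graded}, and the endoscopic identity between lattice counts is deduced in Section \ref{Section: chains}. Section \ref{Section: symmetric} identifies these counts with orbital integrals and completes the proof. Besides basic algebra and Fourier analysis, we quote only the classification of Hermitian spaces and lattices \cite{Jac} and the description of the regular semi-simple orbits \cite{JR}.

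\section{Preliminaries}\label{Section: prelim}

\subsection{Local fields}
Let $\vp$ be a uniformizer of $F$, let $\val$ be the valuation, and put $q=\#(\calo/\vp)$. A bar denotes conjugation for $E/F$, and $X_E=X\otimes_\calo\calo_E$ for any $\calo$-module $X$. Fix a character $\psi$ of $F$ that is trivial on $\calo$ but not on $\vp^{-1}\calo$. For lattices $M,M'$ in the same $F$-vector space, $[M:M']\in\zz$ is the length of $M/(M\cap M')$ minus that of $M'/(M\cap M')$. The prime $p$ is arbitrary until Section \ref{Section: Hensel}.

\subsection{\'Etale algebras and measures}\label{Section: measures}
Let $K=\prod_iK_i$ be a finite product of finite extensions of $F$, with maximal order $\calo_K$. For $c\in K^\times$, set
\[
|c|=q^{-\val\Nm_{K/F}(c)},\qquad \eta(c)=(-1)^{\val\Nm_{K/F}(c)}.
\]
Let $d^\times c$ be the Haar measure giving $\calo_K^\times$ volume $1$, so that $dc=|c|\,d^\times c$ is an additive Haar measure. An integral over a lattice $M\subset K$ means an integral over $M\cap K^\times$. We use the same measures on the $F$-algebra $K_E$, where $du=|u\bar u|\,d^\times u$.

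Fix uniformizers $\vp_i\in K_i$, and let $\Ga\subset K^\times$ be the group they generate, so that $K^\times=\calo_K^\times\times\Ga$. If $\eta(\vp_i)=-1$, then $(K_i)_E$ is the unramified quadratic extension of $K_i$. Otherwise $(K_i)_E=K_i\times K_i$, and we call $i$ split. Hence the norm $u\mapsto u\bar u$ maps $\calo_{K_E}^\times$ onto $\calo_K^\times$, and
\[
C(K):=K^\times/\{u\bar u:u\in K_E^\times\}
\]
is a product of groups of order two, one for each non-split $i$. The character $\eta$ is non-trivial on each of them.

The torus $K^1=\{u\in K_E:u\bar u=1\}$ is the direct product of its maximal compact subgroup and the group $\Ga^1$ generated by the elements $(\vp_i,\vp_i^{-1})$ with $i$ split. The preimage of $\calo_K^\times$ under the norm is $\calo_{K_E}^\times\times\Ga^1$. Therefore the norm, viewed as a map from $K_E^\times/\Ga^1$ onto its image, carries $d^\times u$ to $d^\times c$.

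\subsection{Hermitian spaces}\label{Section: Hermitian}
All Hermitian spaces are non-degenerate. We use two facts from \cite[\S3, \S7]{Jac}. First, such a space $V$ is determined by its dimension and by $\sgn(V)=(-1)^{\val\det V}$. Second, every $\calo_E$-lattice in $V$ has an orthogonal basis $(v_i)$ in which each $\la v_i,v_i\ra$ is a power of $\vp$. It follows that $V$ contains a self-dual lattice if and only if $\sgn(V)=1$, and that the unitary group permutes the self-dual lattices transitively.

Let $f\in F[T]$ be monic and separable, and put $K=F[T]/(f)$. Let $\calv(f)$ be the set of isomorphism classes of pairs $(V,A)$, where $V$ is a Hermitian space and $A$ is a self-adjoint operator with characteristic polynomial $f$. Choose a linear form $\lam$ on $K$ such that $\lam(uv)$ is non-degenerate. Since $V$ is free of rank one over $K_E$, the classes in $\calv(f)$ are represented exactly once by the spaces
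\[
V(c)=\bigl(K_E,\ \la u,v\ra=\lam(cu\bar v)\bigr),\qquad c\in C(K),
\]
with $A$ acting as $T$. Each pair has automorphism group $K^1$.

One choice of $\lam$ is the form $\lam_f$ giving the coefficient of $T^{\deg f-1}$ in the monomial basis. The matrix $(\lam_f(T^{i+j}))$ is anti-triangular with ones on the anti-diagonal, so $\sgn V(c)=\eta(c)$ for this choice.

\begin{Lem}\label{Lem: finite}
Let $R$ be an order in $K$. Then $\Ga$ acts freely, with finitely many orbits, on the $R$-stable lattices in $K$. The same is true of $\Ga^1$ acting on the $R_E$-stable self-dual lattices in $V(c)$.
\end{Lem}
\begin{proof}
The actions are free because an element preserving a lattice is a unit of the maximal order. Choose $k$ with $\vp^k\calo_K\subset R$. An $R$-stable lattice $M$ lies between $\vp^k\fa$ and $\fa=\calo_KM$, and $\Ga$ is transitive on fractional ideals. Likewise an $R_E$-stable lattice $\Lam$ lies between $\vp^k\fa$ and $\fa=\calo_{K_E}\Lam$. Self-duality then confines $\fa\bar\fa$ to a finite set, and $\fa\bar\fa$ determines $\fa$ modulo $\Ga^1$.
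\end{proof}

\subsection{Tate integrals}
Let $K$ be as in Section \ref{Section: measures}, and let $\chi:K^\times\to\{\pm1\}$ be a character trivial on $\calo_K^\times$. For $\varphi\in C_c^\infty(K)$, put
\[
L(s,\chi)=\prod_i\bigl(1-\chi(\vp_i)|\vp_i|^s\bigr)^{-1},\qquad
Z(\varphi,\chi)=\lim_{s\to0^+}\frac1{L(s,\chi)}\int_{K^\times}\varphi(u)\chi(u)|u|^s\,d^\times u .
\]
For a lattice $M$, we write $Z(M,\chi)=Z(\bfun_M,\chi)$.

\begin{Lem}\label{Lem: Tate}
The limit exists. If $K=K'\times K''$ and $\chi$ is trivial on $K''^\times$, then $Z(\varphi,\chi)=Z(\varphi|_{K'},\chi|_{K'^\times})$. In particular, $Z(\varphi,1)=\varphi(0)$.
\end{Lem}
\begin{proof}
By linearity we may take $\varphi$ to be a pure tensor, which reduces us to the case of a field. Write $\varphi=\varphi(0)\bfun_{\calo_K}+\varphi'$ with $\varphi'\in C_c^\infty(K^\times)$. The first term contributes $\varphi(0)$ for every $s$. The second contributes $L(s,\chi)^{-1}$ times an entire function, and this tends to $0$ when $\chi=1$.
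\end{proof}

\section{A graded Jacquet--Rallis fundamental lemma}\label{Section: graded}

\subsection{Two lattice counts}
Let $P\in\calo[t]$ be monic, separable, and either even or odd, of degree $d\geq1$. Put
\[
\calr=\calo[t]/(P),\qquad \calk=F[t]/(P)=\calk_0\oplus\calk_1,\qquad K=\calk_0 .
\]
Let $e\in\{0,1\}$ have the parity of $d-1$. If $d$ is even, separability gives $P(0)\neq0$. So in both cases $t^e$ is invertible and $\calk_e=t^eK$.

Fix a linear form $\lam$ on $\calk$ that vanishes on $\calk_1$ and makes $\lam(uv)$ non-degenerate. The \emph{standard} choice is $\lam(u)=\lam_P(t^eu)$, where $\lam_P$ is the coefficient of $t^{d-1}$. Every other choice is $u\mapsto\lam(c_0u)$ for some $c_0\in K^\times$. For a lattice $M_0\subset K$, let $M_0^*\subset K$ be its dual for $\lam(uv)$.

Let $\calm$ be the set of graded $\calr$-stable lattices $M=M_0\oplus M_1$ in $\calk$, and put
\[
w(M)=(-1)^{[M_e:\calr_e]},\qquad\text{so that}\qquad w(uM)=\eta(u)w(M)\quad(u\in K^\times).
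\]
For $c\in K^\times$, let $\call(c)$ be the set of graded $\calr_E$-stable lattices $\Lam=\Lam_0\oplus\Lam_1$ in $\calk_E$ that are self-dual for $\lam(cu\bar v)$. The even and odd parts are orthogonal for this form, so each $\Lam_i$ is self-dual.

The sets $\calm/\Ga$ and $\call(c)/\Ga^1$ are finite. Indeed, Lemma \ref{Lem: finite} applies to the even parts. The map $t:\calk_0\to\calk_1$ is surjective and $t:\calk_1\to\calk_0$ is injective, so $M_1$ lies between the two lattices $tM_0$ and $\{v\in\calk_1:tv\in M_0\}$. The same holds for $\Lam_1$.

For $c\in K^\times$, define
\[
\Nl(c)=\sum_{M\in\calm}w(M)\bfun_{M_0}(1)\bfun_{M_0^*}(c),\qquad
\Nu(c)=\#\{\Lam\in\call(c):1\in\Lam_0\}.
\]
Both functions are invariant under the open subgroup $\calr_0^\times$, hence locally constant. Changing $\lam$ translates both by the same element $c_0$. We prove the following together with Theorem \ref{Thm: graded}.

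\begin{Prop}\label{Prop: equal}
We have $\Nl(c)=\Nu(c)$ for all $c\in K^\times$.
\end{Prop}

The next lemma relates the two statements, and shows that the counts are finite.

\begin{Lem}\label{Lem: ideals}
Take the standard $\lam$, and put $S=t^ec$. If $S\notin\calr$, then $\Nl(c)=\Nu(c)=0$. If $S\in\calr$, then $\Nl(c)$ and $\Nu(c)$ are the left and right sides of Theorem \ref{Thm: graded} for $Q=\calr/S\calr$.
\end{Lem}
\begin{proof}
The lattice $\calr$ is self-dual for $\lam_P(uv)$. So the dual of an $\calr$-stable lattice $M$ for $\lam(cuv)=\lam_P(Suv)$ is $\{u:SuM\subset\calr\}$. The conditions $1\in M_0$ and $c\in M_0^*$ say that $M$ and its dual both contain $1$, that is,
\[
\calr\subset M\subset S^{-1}\calr .
\]
Similarly, every $\Lam$ counted by $\Nu(c)$ lies between $\calr_E$ and $S^{-1}\calr_E$. This proves the first claim.

If $S\in\calr$, then $M\mapsto I=SM/S\calr$ is a bijection from the graded $\calr$-stable lattices in this range to the graded ideals of $Q$. Since $S$ has parity $e$, we have $I_0\cong M_e/\calr_e$. Over $E$, if $\Lam$ corresponds to $J$, then its dual $\{u:Su\bar\Lam\subset\calr_E\}$ corresponds to $\Ann(\overline J)$.
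\end{proof}

\subsection{Unfolding}
The next formulas are used twice, for a Fourier transform and for a Mellin transform.

\begin{Lem}\label{Lem: unfold}
Let $\varphi$ be a continuous function on $K^\times$ whose absolute value is at most $|c|^s$, for some $s>0$. Then
\begin{align}
\int_{K^\times}\Nl(c)\varphi(c)\,d^\times c&=\sum_{M\in\calm/\Ga}w(M)\int_{M_0}\int_{M_0^*}\eta(u)\varphi(uv)\,d^\times v\,d^\times u,\label{eqn: unfold lin}\\
\int_{K^\times}\Nu(c)\varphi(c)\,d^\times c&=\sum_{c\in C(K)}\ \sum_{\Lam\in\call(c)/\Ga^1}\int_{\Lam_0}\varphi(cu\bar u)\,d^\times u,\label{eqn: unfold un}
\end{align}
and all the integrals converge absolutely.
\end{Lem}
\begin{proof}
Replacing $M$ by $u^{-1}M$ and $\Lam$ by $u^{-1}\Lam$ in the definitions gives
\[
\Nl(uv)=\eta(u)\sum_{M\in\calm}w(M)\bfun_{M_0}(u)\bfun_{M_0^*}(v),\qquad
\Nu(cu\bar u)=\sum_{\Lam\in\call(c)}\bfun_{\Lam_0}(u).
\]
Integrate the first against $\varphi(uv)$ over $(K^\times\times K^\times)/\Ga$, where $\Ga$ is embedded by $\gamma\mapsto(\gamma,\gamma^{-1})$. Multiplication carries the measure on this quotient to $d^\times c$, and grouping the lattices into $\Ga$-orbits gives \eqref{eqn: unfold lin}. Integrate the second against $\varphi(cu\bar u)$ over $K_E^\times/\Ga^1$, group the lattices into $\Ga^1$-orbits, and sum over representatives $c$ of $C(K)$. By Section \ref{Section: measures}, this gives \eqref{eqn: unfold un}. The right sides are finite sums of absolutely convergent integrals, which justifies the rearrangements.
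\end{proof}

\subsection{The functional equation}
By Lemma \ref{Lem: unfold}, both counts are integrable for $dc$. Their Fourier transforms
\[
\widehat N(\xi)=\int_KN(c)\psi(\lam(c\xi))\,dc\qquad(\xi\in K)
\]
are therefore bounded and continuous. Put $j(\xi)=\eta(\xi)|\xi|^{-1}$.

\begin{Lem}\label{Lem: functional}
For $N=\Nl$ and for $N=\Nu$, we have $\widehat N(\xi)=j(\xi)\widehat N(-\xi^{-1})$ for all $\xi\in K^\times$.
\end{Lem}
\begin{proof}
Apply Lemma \ref{Lem: unfold} with $\varphi(c)=|c|\psi(\lam(c\xi))$. We show that each term satisfies the equation.

In \eqref{eqn: unfold lin}, integration over $v$ shows that the term of $M$ is a constant multiple of
\[
\int_{M_0\cap\xi^{-1}M_0}\eta(u)\,du .
\]
The substitution $u\mapsto\xi^{-1}u$ turns this into $j(\xi)\int_{\xi M_0\cap M_0}\eta(u)\,du$, as required.

In \eqref{eqn: unfold un}, the term of $\Lam$ is a constant multiple of the Gauss sum
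\[
G(\xi)=\int_{\Lam_0}\psi(\la\xi u,u\ra)\,du,
\]
where $\Lam_0$ is self-dual for $\la u,v\ra=\lam(cu\bar v)$ and is now given volume $1$. In rank one, with $\vol(\calo_E)=1$, we have
\[
g(m):=\int_{\calo_E}\psi(\pm\vp^mu\bar u)\,du=(-q)^{\min(0,m)}.
\]
This is clear for $m\geq0$. For $m<0$, separating $\vp\calo_E$ from $\calo_E^\times$ gives $g(m)=q^{-2}g(m+2)+(1-q^{-2})\delta_m$, where $\delta_m$ is the average of $\psi$ over $\vp^m\calo^\times$. The formula follows, since $\delta_{-1}=-1/(q-1)$ and $\delta_m=0$ for $m\leq-2$.

Choose a basis $(v_i)$ of $\Lam_0$ that is orthogonal for $\la\xi u,v\ra$, with $\la\xi v_i,v_i\ra=\vp^{m_i}$. Its dual basis $(v_i')$ for $\la u,v\ra$ is again a basis of $\Lam_0$, and $\xi v_i=\vp^{m_i}v_i'$. Hence $\sum_im_i=\val\Nm_{K/F}(\xi)$, and $(v_i')$ is orthogonal for $\la-\xi^{-1}u,v\ra$, with values $-\vp^{-m_i}$. Therefore
\[
\frac{G(\xi)}{G(-\xi^{-1})}=\prod_i\frac{g(m_i)}{g(-m_i)}=\prod_i(-q)^{m_i}=j(\xi).\qedhere
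\]
\end{proof}

\begin{Lem}\label{Lem: rigid}
If $\Nl(c)=\Nu(c)$ whenever $\lam(c)\notin\vp\calo$, then $\Nl=\Nu$.
\end{Lem}
\begin{proof}
Put $\Phi=\Nl-\Nu$ and $z=\vp^{-1}$. By hypothesis, $\widehat\Phi$ is invariant under translation by $z\calo$, and in particular by $z$ and $z^{-1}$. Suppose that $\xi$ and $\xi+z$ are invertible, and set
\[
\xi_1=\xi+z,\qquad \xi_2=-\xi_1^{-1}+z^{-1}=\frac{\xi}{z\xi_1},\qquad \xi_3=-\xi_2^{-1}+z=-\frac{z^2}{\xi}.
\]
Then $\xi_1\xi_2\xi_3=-z$. Three applications of Lemma \ref{Lem: functional} give
\[
\widehat\Phi(\xi)=\widehat\Phi(\xi_1)=j(\xi_1)\widehat\Phi(\xi_2)=j(\xi_1\xi_2)\widehat\Phi(\xi_3)=j(-z)\widehat\Phi(\xi/z^2).
\]
Here $j(-z)=\pm q^{-\dim K}$ and $\dim K\geq1$. Such $\xi$ are dense, so $\sup|\widehat\Phi|\leq q^{-1}\sup|\widehat\Phi|$, and hence $\widehat\Phi=0$. Thus $\Phi$ vanishes almost everywhere. Being locally constant, it vanishes on $K^\times$.
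\end{proof}

\subsection{Proof of Theorem \ref{Thm: graded} and Proposition \ref{Prop: equal}}
We use induction on $d=\deg P$. If $d=0$, then $Q=0$ and both sides of the theorem equal $1$. Let $d\geq1$, and assume the theorem in degree $d-1$.

First let $P$ be separable, and take the standard $\lam$. Suppose that $\lam(c)\notin\vp\calo$, and put $S=t^ec$. If $S\notin\calr$, both counts vanish. Otherwise, $S$ is represented by a polynomial in $\calo[t]$ of degree less than $d$ and of parity $e$. Its coefficient of $t^{d-1}$ is $\lam(c)$, which must then be a unit. So $S/\lam(c)$ is monic of degree $d-1$, and the induction hypothesis applies to the pair $(S/\lam(c),P)$. This pair defines the same graded ring $Q$ as $(P,S)$, so $\Nl(c)=\Nu(c)$ by Lemma \ref{Lem: ideals}. Lemma \ref{Lem: rigid} now proves Proposition \ref{Prop: equal} for $P$. By Lemma \ref{Lem: ideals} again, the theorem holds for $P$ and every $S$.

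For a general $P$, choose $k$ with $\vp^k\in(P,S)$. Then choose a separable monic $P'$, of the same degree and parity as $P$, with $P'\equiv P\pmod{\vp^{k+1}}$. We have $(P,S)=(P',S)+\vp(P,S)$. Nakayama's lemma, applied to the finitely generated $\calo$-module $(P,S)/(P',S)$, gives $(P,S)=(P',S)$. So the theorem for $P$ follows from the theorem for $P'$.\qed

\section{The endoscopic identity for lattices}\label{Section: chains}

\subsection{Chains}
Let $f\in F[T]$ be monic and separable, and let $h\in\calo[T]$ be prime to $f$.

\begin{Def}
An \textbf{$h$-chain} in $(V,A)\in\calv(f)$ is a pair $\Lam\subset\Lam'$ of $A$-stable $\calo_E$-lattices in $V$ such that $\Lam$ is self-dual for $\la u,v\ra$ and $\Lam'$ is self-dual for $\la h(A)u,v\ra$. We write $n_h(V,A)$ for the number of $\Ga^1$-orbits of $h$-chains.
\end{Def}

Dualizing $\Lam\subset\Lam'$ gives $h(A)\Lam'\subset\Lam$, so $n_h(V,A)$ is finite by Lemma \ref{Lem: finite}. It vanishes unless $f\in\calo[T]$ and $\sgn(V)=1$.

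A factorization $f=f_af_b$ into monic polynomials gives $K=K_a\times K_b$ and an orthogonal decomposition $V=V^a\oplus V^b$. Put
\[
\Sigma_h(f)=\sum_{(V,A)\in\calv(f)}n_h(V,A),\qquad
\Sigma_h(f_a,f_b)=\sum_{(V,A)\in\calv(f)}\sgn(V^b)\,n_h(V,A).
\]
We allow the polynomial $1$, for which $\Sigma_h(1)=1$. Since only spaces of sign $1$ contribute,
\begin{equation}\label{eqn: trivial factor}
\Sigma_h(f,1)=\Sigma_h(1,f)=\Sigma_h(f).
\end{equation}

\begin{Prop}\label{Prop: chains}
Suppose that $h=T$, or that $h=1-T^2$ and $p$ is odd. Let $r$ be the valuation of the resultant $\Res(f_a,f_b)$. Then
\[
\Sigma_h(f_a,f_b)=(-q)^r\,\Sigma_h(f_a)\,\Sigma_h(f_b).
\]
\end{Prop}

If $f_a$ or $f_b$ is not in $\calo[T]$, then neither is $f$, and both sides vanish. We therefore assume that $f_a,f_b\in\calo[T]$ and that $\deg f\geq1$.

\subsection{The case $h=T$}
We apply Section \ref{Section: graded} to $P=f(t^2)$, which is separable because $f(0)\neq0$. Writing $T=t^2$, we have $K=F[T]/(f)$, $\calk=K\oplus tK$ and $e=1$. We take $\lam=\lam_{f_a}\oplus\lam_{f_b}$ on $K=K_a\times K_b$, extended by zero on $tK$. With this choice,
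\[
\sgn(V(c)^b)=\ka(c),\qquad\text{where }\ka(c_a,c_b):=\eta(c_b).
\]
The map $(\Lam,\Lam')\mapsto\Lam\oplus t\Lam'$ is a bijection from the $T$-chains in $V(c)$ onto $\call(c)$, and it commutes with $\Ga^1$.

\begin{Lem}\label{Lem: limit}
We have $\displaystyle\Sigma_T(f_a,f_b)=\sum_{M\in\calm/\Ga}w(M)\,Z(M_0,\eta\ka)\,Z(M_0^*,\ka)$.
\end{Lem}
\begin{proof}
Take $\varphi(c)=\ka(c)|c|^s$ in Lemma \ref{Lem: unfold}. By Proposition \ref{Prop: equal}, the right sides of \eqref{eqn: unfold lin} and \eqref{eqn: unfold un} are equal. Divide both by $L(s,\eta\ka)L(s,\ka)$ and let $s\to0^+$. The limit of \eqref{eqn: unfold lin} is the sum in the statement.

On each $K_i^\times$, the characters $\eta\ka$ and $\ka$ are $1$ and $\eta$ in some order. Hence $L(s,\eta\ka)L(s,\ka)$ is the $L$-function of the trivial character of $K_E^\times$. By Lemma \ref{Lem: Tate} for $K_E$, the term of $\Lam\in\call(c)$ in \eqref{eqn: unfold un} tends to $\ka(c)\bfun_{\Lam_0}(0)=\ka(c)$. These limits add up to $\Sigma_T(f_a,f_b)$.
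\end{proof}

Write $\calk=\calk_a\times\calk_b$, and let $\calm_a$ and $\calm_b$ be the sets of graded lattices attached to $f_a(t^2)$ and $f_b(t^2)$. For $M\in\calm$, let $M^a=M\cap\calk_a\in\calm_a$, and let $M^b\in\calm_b$ be the projection of $M$ to $\calk_b$. The next lemma is the usual computation of parabolic descent, in graded form.

\begin{Lem}\label{Lem: descent}
Every fiber of the map $\calm\to\calm_a\times\calm_b$, $M\mapsto(M^a,M^b)$, has $q^r$ elements. Moreover, $w(M)=(-1)^rw(M^a)w(M^b)$.
\end{Lem}
\begin{proof}
The ring $\calo[T]/(f)$ has colength $r$ in $\calo[T]/(f_a)\times\calo[T]/(f_b)$, which gives the formula for $w$.

Fix $M^a=X_0\oplus tX_1$ and $M^b=Y_0\oplus tY_1$, where $X_i\subset K_a$ and $Y_i\subset K_b$. The graded $\calo$-lattices with this intersection and projection are
\[
\{(u+\theta v,v):u\in M^a,\ v\in M^b\},
\]
where $\theta:\calk_b\to\calk_a$ is $F$-linear and preserves the grading. Write $\theta(v+tv')=\theta_0v+t\theta_1v'$. The lattice determines the pair $(\theta_0,\theta_1)\in\Hom_F(K_b,K_a)^2$ exactly modulo
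\[
H_0=\Hom_\calo(Y_0,X_0)\times\Hom_\calo(Y_1,X_1).
\]
It is stable under $t$ if and only if $t\theta-\theta t$ maps $M^b$ into $M^a$, that is,
\[
\partial(\theta_0,\theta_1):=(\theta_0-\theta_1,\ T\theta_1-\theta_0T)\in H_1=\Hom_\calo(Y_0,X_1)\times\Hom_\calo(Y_1,X_0).
\]
The fiber is therefore $\partial^{-1}(H_1)/H_0$. The determinant of $\partial$ equals that of $\theta_0\mapsto T\theta_0-\theta_0T$, which is $\Res(f_a,f_b)$. For suitable Haar measures,
\[
\vol\Hom_\calo(Y,X)=\vol(X)^{\deg f_b}\vol(Y)^{-\deg f_a},
\]
so $H_0$ and $H_1$ have the same volume. Hence the fiber has $q^r$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: chains} for $h=T$]
The character $\eta\ka$ is trivial on $K_b^\times$, and $\ka$ is trivial on $K_a^\times$. Also $M_0^*\cap K_b=(M_0^b)^*$. So Lemma \ref{Lem: Tate} gives
\[
Z(M_0,\eta\ka)=Z(M_0^a,\eta),\qquad Z(M_0^*,\ka)=Z((M_0^b)^*,\eta).
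\]
The group $\Ga=\Ga_a\times\Ga_b$ acts freely on $\calm_a\times\calm_b$. By Lemmas \ref{Lem: limit} and \ref{Lem: descent},
\[
\Sigma_T(f_a,f_b)=(-q)^r\Bigl(\sum_{M\in\calm_a/\Ga_a}w(M)Z(M_0,\eta)\Bigr)\Bigl(\sum_{M\in\calm_b/\Ga_b}w(M)Z(M_0^*,\eta)\Bigr).
\]
The first bracket depends only on $f_a$ and the second only on $f_b$, and each equals $1$ for the polynomial $1$. Applying this formula to $(f_a,1)$ and $(1,f_b)$, and using \eqref{eqn: trivial factor}, we see that the brackets are $\Sigma_T(f_a)$ and $\Sigma_T(f_b)$.
\end{proof}

\subsection{The case $h=1-T^2$}\label{Section: Hensel}
From now on $p$ is odd.

\begin{proof}[Proof of Proposition \ref{Prop: chains} for $h=1-T^2$]
By Hensel's lemma, $f=f^+f^-$ with monic factors such that $f^+(-1)$ is a unit and $f^-$ is a power of $T+1$ modulo $\vp$. Factor $f_a$ and $f_b$ in the same way. Then
\[
\calo[T]/(f)=\calo[T]/(f^+)\times\calo[T]/(f^-).
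\]
The two idempotents are self-adjoint and preserve every $A$-stable lattice. So each pair $(V,A)$ and each chain in it split as orthogonal sums, and $\Ga^1$ splits accordingly. The resultants $\Res(f_a^\pm,f_b^\mp)$ are units. Both sides of the identity are thus products of the corresponding quantities for $f^+$ and $f^-$, and we may assume that $f=f^\pm$.

Now $1\pm T$ is a unit of $\calo[T]/(f)$, so $1\pm A$ maps every $A$-stable lattice onto itself. Hence the $(1-T^2)$-chains in $(V,A)$ are exactly the $T$-chains in $(V,1\mp A)$. This change of variable alters the resultant by at most a sign, so the case $h=T$ applies.
\end{proof}

\section{The symmetric space and the fundamental lemma}\label{Section: symmetric}

Throughout this section, $h=1-T^2$. The definitions and normalizations are those of \cite{Les20}.

\subsection{Orbits and orbital integrals}
Let $\epsilon$ act as $1$ on $V_n$ and as $-1$ on $V_\al$, and put $\rH=\U(V_n)\times\U(V_\al)$. The map $g\mapsto g\epsilon g^{-1}\epsilon$ identifies $\calq_{n,\al}(F)$ with the set of operators $x$ on $V_n\oplus V_\al$ for which $\epsilon x$ is a self-adjoint involution of trace zero. In blocks,
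\begin{equation}\label{eqn: blocks}
x=\begin{pmatrix}A&B\\-B^*&D\end{pmatrix},\qquad BB^*=h(A),\quad B^*B=h(D),\quad B^*A=DB^*,
\end{equation}
where $A$ and $D$ are self-adjoint and $\tr A=\tr D$. The group $\rH$ acts by conjugation.

The set $\calq_n(\calo)$ consists of the $x\in\calq_n(F)$ with entries in $\calo_E$. This is also the image of the integral points of $\U(V_n\oplus V_n)$. Indeed, since $p$ is odd, an integral self-adjoint involution splits $\calo_E^{2n}$ into two self-dual lattices, and each has an orthonormal basis.

Let $\chi_x\in F[T]$ be the characteristic polynomial of $A$. The element $x$ is regular semi-simple if and only if $\chi_x$ is separable and $\chi_x(\pm1)\neq0$. Two such elements lie in the same stable orbit if and only if they have the same $\chi_x$ (see \cite[Lemma 4.3]{JR}). For regular semi-simple $x\in\calq_n(F)$, put
\[
\Orb(x,\bfun_{\calq_n(\calo)})=\int_{\rH_x(F)\backslash\rH(F)}\bfun_{\calq_n(\calo)}(g^{-1}xg)\,dg,
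\]
where $\rH(\calo)$ and the maximal compact subgroup of the torus $\rH_x(F)$ have volume $1$. The stable orbital integral $\SO$ is the sum of these over the rational orbits in the stable orbit.

\begin{Lem}\label{Lem: dictionary}
Let $x\in\calq_{n,\al}^{rss}(F)$, and put $f=\chi_x$ and $K=F[T]/(f)$. For $x'$ in the stable orbit of $x$, let $A'$ be its upper left block.
\begin{enumerate}
\item The map $x'\mapsto(V_n,A')$ is a bijection from the rational orbits in the stable orbit of $x$ to the classes in $\calv(f)$ of sign $1$. Projection to $\U(V_n)$ identifies $\rH_{x'}(F)$ with $K^1$.
\item If $\al=I_n$, then $\Orb(x',\bfun_{\calq_n(\calo)})=n_h(V_n,A')$. Hence $\SO(x,\bfun_{\calq_n(\calo)})=\Sigma_h(f)$.
\item If $\al\neq I_n$, then $\Sigma_h(f)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $h(A)$ is invertible, the relations \eqref{eqn: blocks} say exactly that $B^*$ is an isometry from $(V_n,\la h(A)u,v\ra)$ onto $V_\al$ and that $D=B^*A(B^*)^{-1}$. In particular,
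\[
\sgn(V_\al)=(-1)^{\val\det h(A)},
\]
and the right side depends only on $f$. So for every self-adjoint $A'$ on $V_n$ with characteristic polynomial $f$, there is an isometry from $(V_n,\la h(A')u,v\ra)$ onto $V_\al$. The group $\U(V_\al)(F)$ permutes these isometries simply transitively. This proves (1).

For (2), recall that $\rH(F)/\rH(\calo)$ is the set of pairs $(\Lam_1,\Lam_2)$ of self-dual lattices in $V_n$. The group $\Ga^1$ acts freely on this set, and $K^1/\Ga^1$ has volume $1$. So the orbital integral at $x$ is the number of $\Ga^1$-orbits of pairs such that $x$ preserves $\Lam_1\oplus\Lam_2$. This condition means
\[
A\Lam_1\subset\Lam_1,\qquad D\Lam_2\subset\Lam_2,\qquad B^*\Lam_1\subset\Lam_2,
\]
because $B\Lam_2\subset\Lam_1$ is dual to the last inclusion. Equivalently, $\Lam_1\subset(B^*)^{-1}\Lam_2$ is an $h$-chain in $(V_n,A)$. The same applies to each $x'$.

For (3), an $h$-chain in a pair $(V,A')\in\calv(f)$ forces both $\la u,v\ra$ and $\la h(A')u,v\ra$ to have sign $1$. Then $\val\det h(A')$ is even, and $\sgn(V_\al)=1$.
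\end{proof}

\subsection{Relative endoscopy}
Fix $n=a+b$ and forms $\al$ on $E^a$ and $\be$ on $E^b$. Let $x\in\calq_n^{rss}(F)$ and $(x_a,x_b)\in\calq_{a,\al}(F)\times\calq_{b,\be}(F)$, and put $f=\chi_x$, $f_a=\chi_{x_a}$ and $f_b=\chi_{x_b}$. These elements \emph{match} if $f=f_af_b$. In that case $x_a$ and $x_b$ are regular semi-simple, and $K=K_a\times K_b$.

By Hilbert's Theorem 90, $H^1(F,\rH_x)=C(K)$. If $x'$ and $x''$ in the stable orbit of $x$ correspond to $V(c')$ and $V(c'')$, then $\inv(x',x'')$ is the class of $c''/c'$. The endoscopic character $\ka$ is trivial on the factors of $C(K)$ coming from $K_a$ and non-trivial on each factor coming from $K_b$. In other words $\ka(c)=\eta(c_b)$, as in Section \ref{Section: chains}. The $\ka$-orbital integral is
\[
\Orb^\ka(x,\bfun_{\calq_n(\calo)})=\sum_{x'}\ka(\inv(x,x'))\Orb(x',\bfun_{\calq_n(\calo)}),
\]
the sum being over the rational orbits in the stable orbit of $x$.

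Let $A_a$ and $A_b$ be the upper left blocks of $x_a$ and $x_b$. By Lemma \ref{Lem: dictionary}(1), the stable orbit of $x$ contains an element $x_0$ whose upper left block is $A_a\oplus A_b$, acting on $V_n=V_a\oplus V_b$. With $r=\val\Res(f_a,f_b)$, the transfer factor of \cite[\S6.1 and Appendix A]{Les20} is
\[
\De_{rel}((x_a,x_b),x)=\ka(\inv(x,x_0))\,(-1)^r\,q^{-r}.
\]

\subsection{Proof of Theorem \ref{Thm: main}}
Let $x'$ in the stable orbit of $x$ correspond to $(V,A')\in\calv(f)$. For $x_0$, the $b$-part of the Hermitian space is $V_b$, which has sign $1$. Hence
\[
\ka(\inv(x,x_0))\,\ka(\inv(x,x'))=\ka(\inv(x_0,x'))=\sgn(V^b).
\]
By Lemma \ref{Lem: dictionary}(1), (2) and Proposition \ref{Prop: chains},
\[
\De_{rel}((x_a,x_b),x)\Orb^\ka(x,\bfun_{\calq_n(\calo)})=(-q)^{-r}\,\Sigma_h(f_a,f_b)=\Sigma_h(f_a)\,\Sigma_h(f_b).
\]
If $(\al,\be)=(I_a,I_b)$, Lemma \ref{Lem: dictionary}(2) shows that this product is
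\[
\SO(x_a,\bfun_{\calq_a(\calo)})\SO(x_b,\bfun_{\calq_b(\calo)})=\SO((x_a,x_b),\bfun_{\calq_a(\calo)}\otimes\bfun_{\calq_b(\calo)}).
\]
Otherwise, one of the two factors vanishes by Lemma \ref{Lem: dictionary}(3). This proves the identity.

Matching of functions also requires the stable orbital integral to vanish at those $(x_a,x_b)$ that match no $x$. As always in endoscopy, this concerns only pairs that are regular for the larger space, meaning that $f_af_b$ is separable and prime to $h$. The requirement is trivial for the zero function. For $(\al,\be)=(I_a,I_b)$ it is empty, because $x_a\oplus x_b\in\calq_n^{rss}(F)$ matches $(x_a,x_b)$.\qed

\end{document}
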